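# Cyclically covering subspaces with trivial core

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aaronson, Groenland and Johnston proved that if 2 is a primitive root modulo the prime $p$, then a subspace of $\mathbb F_2^p$ whose cyclic shifts cover $\mathbb F_2^p$ has codimension at most 2. We prove this bound for every odd prime $p$, provided only the constant vectors lie in all the shifts. For a proper subspace, this condition is automatic when 2 is a primitive root. On the way we prove their conjecture that a circulant digraph of order coprime to 14 is undirected unless it has an induced subgraph of odd order with all outdegrees odd. We also classify the extremal subspaces in their theorem and give a sharp bound for composite lengths.

## 1. Introduction

Let $\sigma$ be the cyclic shift on $\mathbb F_2^n$, so that $(\sigma x)_i=x_{i-1}$. A subspace $U$ is *cyclically covering* if $\bigcup_k\sigma^kU=\mathbb F_2^n$. We write $h_2(n)$ for the maximum codimension of such a subspace. In 1991, Cameron [2] asked whether $h_2(n)$ tends to infinity along the odd integers. Cameron, Ellis and Raynaud [3] showed that $2\le h_2(n)\le\log_2n$ for odd $n\geq5$, and that $h_2(2^d-1)=d-1$. Our starting point is the following result of Aaronson, Groenland and Johnston.

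**Theorem 1.1** ([1, Theorem 1.2]). *If $p\ge5$ is prime and 2 is a primitive root modulo $p$, then $h_2(p)=2$.*

Wang and Shi [12] have since shown that $h_2(2p)=2$ for the same primes, and Li and Yuan [7, 8] have related covering subspaces to cyclic and perfect codes. A recent preprint [9] announces that there are infinitely many such primes, which together with Theorem 1.1 would answer Cameron's question. We do not use that result.

The conclusion of Theorem 1.1 fails for general primes: for instance, $h_2(17)=h_2(31)=4$ by [3]. We show that every failure has the same cause. Following [8], call $\bigcap_k\sigma^kU$ the *core* of $U$; it is the largest cyclic code inside $U$. The core of a covering subspace contains both constant vectors, and we call it *trivial* if it contains nothing else. Our main result is as follows.

**Theorem 1.2.** *Let $p$ be any odd prime. Every cyclically covering subspace of $\mathbb F_2^p$ with trivial core has codimension at most 2. Equivalently, every cyclically covering subspace of codimension at least 3 contains a non-zero cyclic code all of whose words have even weight.*

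The bound is attained for every $p\geq5$. If 2 is a primitive root modulo $p$, then the only non-zero cyclic code of even weight words is a hyperplane, so Theorem 1.2 contains Theorem 1.1.

As in [1], we pass to the orthogonal complement. A subspace $V$ *works* if $V^\perp$ is cyclically covering, and vectors *work together* if their span works. Put $\mathsf e=(0,1,\dots,1)$, and call $v$ *symmetric* if $v_i=v_{-i}$ for all $i$. The first ingredient of Theorem 1.2 is a proof of Conjectures 1.3 and 1.4 of [1], which are two forms of the same statement.

**Theorem 1.3.** *Let $n$ be odd and not divisible by 7. If $v\in\mathbb F_2^n$ and $\mathsf e$ work together, then $v$ is symmetric. Equivalently, a loopless Cayley digraph on $\mathbb Z/n\mathbb Z$ which is not undirected has an induced subgraph of odd order in which all outdegrees are odd.*

In [1] this was checked by computer for $n\le43$, and for prime $n$ it was reduced to digraphs of girth 4 or 6. The example $(0,1,1,0,0,0,0)$ given there shows that 7 must be excluded. Theorem 1.3 identifies all the extremal subspaces in Theorem 1.1.

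**Corollary 1.4.** *Let $p\ge5$ be a prime with 2 as a primitive root, and identify the even weight vectors of $\mathbb F_2^p$ with $\mathbb F_{2^{p-1}}$ as in Section 2. Two linearly independent even weight vectors work together if and only if their ratio lies in $\mathbb F_{2^{(p-1)/2}}$. The number of cyclically covering subspaces of codimension 2 is*
$$\tfrac16\,(2^{p-1}-1)(2^{(p-1)/2}-2).$$

It also gives a sharp result for composite lengths. Call a vector a *unit* if its shifts span exactly the space of even weight vectors. Let $f(n)$ be the number of prime factors of $n$, with multiplicity, where every prime other than 3 is counted twice.

**Theorem 1.5.** *Let $n\geq3$ be odd and not divisible by 7. The largest dimension of a subspace of $\mathbb F_2^n$ that works and contains a unit is $f(n)$.*

Section 2 collects some reformulations. In Section 3 we prove Theorem 1.3 by studying how a vertex can attach to a shortest cycle, and in Section 4 we deduce Corollary 1.4 and Theorem 1.5. When 2 is not a primitive root, a working subspace need not contain a unit, and then no Cayley digraph is available. We treat this case in Section 5 by a matroid argument, which completes the proof of Theorem 1.2.

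### 1.1. Notation

Throughout, $n$ is odd and coordinates are indexed by $\mathbb Z_n=\mathbb Z/n\mathbb Z$. The all-ones vector is $\mathbf j$. A set is *odd* if it has odd size. Cycles and walks in digraphs are directed.

## 2. Polynomials, digraphs and colourings

Apart from the colourings at the end, the reformulations in this section come from [1, Sections 3–5].

Identify $v\in\mathbb F_2^n$ with $\sum v_iX^i$ in $R=\mathbb F_2[X]/\langle X^n-1\rangle$. Then $R=E\oplus\langle\mathbf j\rangle$, where $E$ is the ideal of even weight vectors. The ring $E$ is a product of finite fields with identity $\mathsf e$, and the units defined above are its invertible elements. After reversing the test vector $x$, we see that $V$ works if and only if

$$\text{for every }x\in R\text{ there is a }k\text{ with }(X^kvx)_0=0\text{ for all }v\in V.\tag{2.1}$$

Taking $x=\mathbf j$ shows that a working subspace lies in $E$. The core of $V^\perp$ is the orthogonal complement of the ideal $VR$ generated by $V$, so it is trivial exactly when $VR=E$.

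By (2.1), if $V$ works then so does $aV$ for each $a\in R$. In particular, if $V$ contains a unit $u$, then $u^{-1}V$ is a working subspace of the same dimension containing $\mathsf e$.

**Lemma 2.1.** *Let $\mathsf e\in V\le E$. Then $V$ works if and only if every odd set $B\subseteq\mathbb Z_n$ has an element $b$ with $\sum_{b'\in B}v_{b'-b}=0$ for all $v\in V$. In that case $v_0=0$ for all $v\in V$.*

*Proof.* Adding $\mathbf j$ to a test vector changes no inner product with an element of $E$. So it suffices to test the indicators $x$ of odd sets $B$. For these, $v\cdot\sigma^{-b}x=\sum_{b'\in B}v_{b'-b}$, and for $v=\mathsf e$ this vanishes exactly when $b\in B$. The last assertion is the case $B=\{0\}$. ∎

Let $\Gamma$ be a cyclic group of odd order and let $S\subseteq\Gamma\setminus\{0\}$. Write $a\to b$ when $b-a\in S$. An odd set of vertices is *bad* if, in the subgraph it induces, all outdegrees are odd or all indegrees are odd. The map $a\mapsto-a$ exchanges these two kinds of bad set. We call $S$ *good* if there is no bad set.

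If $S$ is good then $|S|$ is even, since $\Gamma$ itself is not bad. So by Lemma 2.1, $v$ and $\mathsf e$ work together if and only if $v_0=0$ and the support of $v$ is good.

We will need part of a theorem of Gallai. A triangle is *rainbow* if its edges have three different colours.

**Theorem 2.2** (Gallai [4]; see also [5]). *Suppose that an edge-colouring of a finite complete graph on at least two vertices has no rainbow triangle. Then the vertices can be partitioned into at least two non-empty parts so that at most two colours occur between different parts.*

Call a colouring $\chi$ of $\Gamma\setminus\{0\}$ a *Gallai colouring* if $\chi(a)=\chi(-a)$ for all $a$, and colouring each pair $\{a,b\}$ by $\chi(a-b)$ creates no rainbow triangle.

**Lemma 2.3.** *If a Gallai colouring uses at least three colours, then some colour class generates a subgroup $H$ with $0\ne H\ne\Gamma$, and the colouring is constant on every coset of $H$ other than $H$.*

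*Proof.* By Theorem 2.2, the edges of some colour that is used form a disconnected spanning graph. The corresponding class therefore generates a proper subgroup $H$. Let $d$ be in this class and let $a\notin H$. Neither $a$ nor $a+d$ has the colour of $d$, so the triangle $\{0,d,a+d\}$ shows that $\chi(a+d)=\chi(a)$. ∎

## 3. Proof of the symmetry conjecture

Suppose that Theorem 1.3 is false. Choose $n$ minimal, odd and not divisible by 7, such that $\Gamma=\mathbb Z_n$ has a good subset $S\ne-S$.

### 3.1. Removing two-way arcs

**Lemma 3.1.** *We may assume that $S\neq\emptyset$, that $S\cap-S=\emptyset$, and that every element of $S$ generates $\Gamma$.*

*Proof.* Partition $\Gamma\setminus\{0\}$ into sets $P_0,P_1,P_2$, where $a\in P_i$ if exactly $i$ of $a,-a$ lie in $S$. By assumption $P_1\neq\emptyset$. If $a\in P_1$, then $S\cap\langle a\rangle$ is good in $\langle a\rangle$ and is not symmetric. So $a$ generates $\Gamma$, by minimality.

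This partition is a Gallai colouring, as observed in the proof of [1, Lemma 4.3]. Indeed, suppose that $a$ and $b$ are joined in both directions, $b$ and $c$ are not joined, and there is exactly one arc between $a$ and $c$. Then all outdegrees or all indegrees in $\{a,b,c\}$ equal 1.

Suppose that $P_0$ and $P_2$ are both non-empty, and let $H$ be given by Lemma 2.3. Any $a\in P_1$ lies outside $H$, so $a+H\subseteq P_1$. Let $\bar S\subseteq\Gamma/H$ consist of the cosets other than $H$ that meet $S$ in an odd set. Since $H$ is not bad, $|S\cap H|$ is even. The preimage of a bad set for $\bar S$ would therefore be bad for $S$, so $\bar S$ is good. However,
$$|S\cap(a+H)|+|S\cap(-a+H)|=|H|$$
is odd, so $\bar S\ne-\bar S$. This contradicts minimality.

Hence $P_0$ or $P_2$ is empty. Replacing $S$ by its complement in $\Gamma\setminus\{0\}$ preserves the parities of all degrees inside odd sets, and it exchanges $P_0$ with $P_2$. So we may assume that $P_2=\emptyset$, and then $S\subseteq P_1$. ∎

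### 3.2. Attaching a vertex to a shortest cycle

Let $k$ be the length of a shortest cycle. Thus no non-empty sum of fewer than $k$ elements of $S$ is zero. A shortest cycle is induced and is not bad, so $k$ is even. Since there are no two-way arcs, $k\ge4$.

Let $C=(c_j)_{j\in\mathbb Z_k}$ be a shortest cycle and let $q$ be any vertex, possibly on $C$. Put
$$\mathrm{In}=\{j:c_j\to q\},\qquad \mathrm{Out}=\{j:q\to c_j\},$$
and call $\mathrm{In}\cup\mathrm{Out}$ the *trace* of $q$ on $C$.

**Lemma 3.2.** *If $\mathrm{In}$ or $\mathrm{Out}$ is empty, then the trace has even size. Otherwise, for some $j$, one of the following holds.*

1. *$\mathrm{In}=\{j\}$ and $\mathrm{Out}=\{j+1\}$.*
2. *$\mathrm{In}=\{j-1\}$ and $\mathrm{Out}=\{j+1\}$.*
3. *The trace is $\{j-1,j,j+1\}$, with $j-1\in\mathrm{In}$ and $j+1\in\mathrm{Out}$.*

*Proof.* If one of the two sets is empty, then $q\notin C$, and an odd trace would make $C\cup\{q\}$ bad. Now suppose that $c_i\to q\to c_{i+m}$ with $1\le m\le k-1$. There is then a closed walk of length $k+2-m$, so $m\in\{1,2\}$. The three cases are the only ways in which this can hold for all pairs in $\mathrm{In}\times\mathrm{Out}$. ∎

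In particular, no trace has size 1, and every trace of size 3 is as in case 3. In a trace of size 4, all arcs point towards $q$ or all point away from it.

The next proof uses the operation of swapping consecutive steps of a cycle, which we take from [1, Lemma 4.6]. The new ingredient is a parity invariant.

**Lemma 3.3.** *Case 1 of Lemma 3.2 occurs for some shortest cycle and some vertex.*

*Proof.* Suppose that it never occurs. Say that $q$ is *centred at $j$* on $C$ if one of the following holds:

- (a) the trace is $\{j-1,j+1\}$ or $\{j-1,j,j+1\}$;
- (b) the trace is $\mathrm{In}=\{j-1,j\}$;
- (c) the trace is $\mathrm{Out}=\{j,j+1\}$.

**Claim.** *If $q$ is centred at $j$ on $C$, and the shortest cycle $C'$ differs from $C$ in at most one position, then $q$ is centred on $C'$ at an index with the same parity as $j$.*

*Proof of Claim.* The sets $\mathrm{In}$ and $\mathrm{Out}$ change in at most one index. We go through the possible traces on $C$.

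The trace $\{j-1,j+1\}$ cannot shrink. If it grows, it becomes three consecutive indices. Their middle is $j$, or possibly $j+2$ when $k=4$.

The trace $\{j-1,j,j+1\}$ has arcs in both directions, so it cannot grow. If it loses $j$, then (a) still holds. If it loses $j+1$ or $j-1$, the two remaining arcs have the same direction, because case 1 does not occur. This gives (b) or (c), respectively.

In situation (b) the trace cannot shrink. If it stays the same, then one of its indices remains in $\mathrm{In}$, and hence both do. If it grows, then it is as in case 3 with $\mathrm{In}=\{j-1,j\}$, so (a) holds. Situation (c) is symmetric. ◊

Fix a shortest cycle $(c_j)$ and put $a=c_1-c_0$. Swapping two consecutive steps gives another shortest cycle, which differs in at most one position. Move the step $a$ past the other $k-1$ steps in turn. This replaces $c_j$ by $c_{j+1}-a$ for $j=1,\dots,k-1$. Since also $c_0=c_1-a$, we reach the cycle $(c_{j+1}-a)_j$.

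This cycle still has a step equal to $a$, so we may repeat the procedure starting from that step. After $n$ rounds we reach
$$(c_{j+n}-na)_j=(c_{j+n})_j.$$
The vertex $q=c_0$ was initially centred at 0. On the final cycle its trace is $\{-n-1,-n+1\}$. As $n$ is odd and $k$ is even, it is now centred only at odd indices. This contradicts the Claim. ∎

### 3.3. Cycles with one extra step

By a *list* we mean $k+1$ elements of $S$ with sum zero, repetitions being allowed. Two entries of a list are *linked* if their sum lies in $S$. This defines a graph on the $k+1$ positions.

**Lemma 3.4.** *In every cyclic ordering of a list, some two consecutive entries are linked. The links form either a star with at least $k-1$ edges, or a triangle. A triangle is possible only when $k=4$.*

*Proof.* The partial sums of any ordering form a cycle of length $k+1$; they are distinct because $k+1<2k$. This odd cycle is not bad, so it has a chord. A chord which advances $m\geq2$ places gives a closed walk of length $k+2-m$. Hence $m=2$, which proves the first assertion.

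Two disjoint links would give a zero sum of length $k-1$, so the links form a star or a triangle. The centre of a star with at most $k-2$ edges could be placed between two entries not linked to it. If $k\ge6$, the three entries of a triangle could be placed so that no two are consecutive. Both possibilities contradict the first assertion. ∎

**Lemma 3.5.** *Let $(u,w,b_1,\dots,b_{k-1})$ be a list in which $u$ is linked to $b_1$ and $b_3$, but not to $w$. Then $b_2-u\in S$.*

*Proof.* Consider the shortest cycle which starts at $c_0=-u$ and has steps
$$b_2,\ u+b_3,\ b_4,\ \dots,\ b_{k-1},\ b_1,\ w.$$
Then $c_1=b_2-u$, $c_2=b_2+b_3$ and $c_{k-1}=-(u+w)$. For $2\le j\le k-1$, the vertex $c_j$ is a sum of $j$ entries of the list.

None of these $c_j$ is adjacent to 0. Indeed, $c_j\in S$ would give a zero sum of length $k+2-j$. This is too short if $j\geq3$, and if $j=2$ we can shorten it by merging $u$ with $b_1$. Similarly, $-c_j\in S$ would give a zero sum of length $j+1$. This forces $j=k-1$, which is excluded because $u+w\notin S$.

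Since $c_0\to0$, Lemma 3.2 shows that $c_1$ is adjacent to 0. Suppose that $c_1\to0$. Swapping the last two steps replaces $c_{k-1}$ by $-(u+b_1)$, which also sends an arc to 0. The vertex 0 then has three inneighbours and no outneighbours on the cycle, contrary to Lemma 3.2. So $0\to c_1$, as required. ∎

**Lemma 3.6.** *We have $k=4$, and the links of some list form a triangle.*

*Proof.* Suppose that the links of every list form a star. By Lemma 3.3, there are a shortest cycle $(c_j)$ and a vertex $q$ with $\mathrm{In}=\{0\}$ and $\mathrm{Out}=\{1\}$. Replacing the step $c_1-c_0$ by $q-c_0$ and $c_1-q$ gives a list.

The two new entries are linked to each other, so one of them is the centre of the star. Neither is linked to all other entries, since $q-c_{-1}$ and $c_2-q$ are not in $S$. By Lemma 3.4, the list has the form $(u,w,b_1,\dots,b_{k-1})$, where $u$ is linked to every $b_i$ but not to $w$.

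By Lemma 3.5, $(u,w,b_1+u,b_2-u,b_3,\dots,b_{k-1})$ is also a list. Here $u$ is linked to $b_2-u$ and $b_3$, so it is the centre of the star. It is not linked to $w$, so it is linked to all remaining entries. The new list thus has the same form as the old one.

Iterating, we obtain $b_1+tu\in S$ for all $t\geq0$. Since $u$ generates $\Gamma$, this gives $0\in S$, a contradiction. ∎

### 3.4. Triangles of links

We now know that $k=4$. Write $T(x,y,z;g,h)$ if $(x,y,z,g,h)$ is a list whose links are the three pairs from $x,y,z$. This statement is symmetric in $x,y,z$ and in $g,h$. Lemmas 3.4 and 3.5 give the following two rules.

- **(R1)** If $(x,y,z,g,h)$ is a list and $x$ is linked to $y$ and $z$, but not to $g$ or $h$, then $T(x,y,z;g,h)$.
- **(R2)** If $T(x,y,z;g,h)$, then $g-x\in S$.

**Lemma 3.7.** *If $T(x,y,z;g,h)$, then $y+2x\notin S$.*

*Proof.* Suppose that $y+2x\in S$. We first arrange that $z+2x\notin S$.

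Suppose that $z+2x\in S$. By (R2), $(x,h,z+x,y,g-x)$ is a list, and Lemma 3.5 with $u=x$ gives $y-x\in S$. Now (R1) gives $T(x,y-x,z+x;g,h)$, and we still have $(y-x)+2x\in S$. The sequence $z,z+x,z+2x,\dots$ eventually leaves $S$, because $x$ generates $\Gamma$. After repeating this replacement finitely often, we may therefore assume that
$$y+2x\in S\quad\text{and}\quad z+2x\notin S.$$

By (R2), both $g-x$ and $h-x$ lie in $S$. Rule (R1) gives $T(x,y,g-x;\,z+x,h)$, so $z+x-y\in S$ by (R2). Moreover,
$$(y+2x)+(z+x)+(g-x)+(h-x)=0$$
is a sum of four elements of $S$. There is no zero sum of length 3, so $g+h-2x\notin S$.

Consider the list
$$z+x-y,\quad x+y,\quad g-x,\quad h-x,\quad x+y.$$
The sums of cyclically consecutive entries are $z+2x$, $y+g$, $g+h-2x$, $y+h$ and $z+2x$. None of these lies in $S$, contradicting Lemma 3.4. ∎

*Proof of Theorem 1.3.* By (R2), Lemma 3.7 and (R1),
$$T(x,y,z;g,h)\ \Longrightarrow\ T(x,\,g-x,\,z;\ x+y,\,h).\tag{3.1}$$
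Apply (3.1) to its own conclusion, with $z$ in the role of $x$. This gives
$$T(x,y,z;g,h)\ \Longrightarrow\ T(x,\,y+x-z,\,z;\ g+z-x,\,h).$$
Hence $T(x,y,z;g,h)$ implies that $y+t(x-z)\in S$ for all $t\ge0$.

Let $\ell$ be a prime factor of $n$. No element of $S$ is divisible by $\ell$, so $x\equiv z\pmod\ell$. By symmetry, the three linked entries of any such list are congruent modulo $\ell$. Applying this to the conclusion of (3.1) gives $g\equiv2x$, and likewise $h\equiv2x$.

Such a list exists by Lemma 3.6, and it satisfies
$$0=x+y+z+g+h\equiv7x\pmod\ell.$$
Since $x\not\equiv0\pmod\ell$, we conclude that $\ell=7$. This contradicts the choice of $n$. ∎

*Remark.* The digraph form of Theorem 1.3 extends to Cayley digraphs on all finite groups of order coprime to 14, abelian or not. If $a$ lies in the connection set and $a^{-1}$ does not, apply the theorem to the subgraph induced on $\langle a\rangle$.

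## 4. Subspaces containing a unit

*Proof of Theorem 1.5.* Let $V$ be a working subspace containing a unit. We may assume that $\mathsf e\in V$, so every vector of $V$ is symmetric by Theorem 1.3. Colour each non-zero $a\in\mathbb Z_n$ by the linear functional $v\mapsto v_a$ on $V$. Lemma 2.1 with $|B|=3$ shows that this is a Gallai colouring. The colours span the dual of $V$, so there are at least $\dim V$ of them.

We show by induction that a Gallai colouring of $\mathbb Z_n\setminus\{0\}$ has at most $f(n)$ colours. For $n=3$ there is only one colour. For $n>3$ we have $f(n)\ge2$, so we may assume that there are at least three colours. Let $H$ be given by Lemma 2.3. The colouring induces Gallai colourings on $H$ and on $\mathbb Z_n/H$, and every colour occurs in one of these. The number of colours is thus at most $f(|H|)+f(n/|H|)=f(n)$.

For the lower bound we adapt the product construction of [1, Theorem 2.1]. Take a chain of subgroups $0=\Gamma_0<\dots<\Gamma_r=\mathbb Z_n$ with prime indices. Split the non-zero elements of each $\Gamma_i/\Gamma_{i-1}$ into two non-empty symmetric classes, using only one class if the index is 3. The preimages of these classes partition $\mathbb Z_n\setminus\{0\}$ into $f(n)$ symmetric sets. Let $V$ be the span of their indicators, so that $\mathsf e\in V\le E$ and $\dim V=f(n)$.

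Given an odd set $B$, we choose nested cosets $K_r\supset\dots\supset K_0$ of $\Gamma_r,\dots,\Gamma_0$, each meeting $B$ in an odd set. Start with $K_r=\mathbb Z_n$. Inside $K_i$, an odd number of cosets of $\Gamma_{i-1}$ meet $B$ in an odd set. Colour each pair of these cosets by the class of their difference. By the Handshaking Lemma, one of them has even degree in the first class, and hence in each class. Take it as $K_{i-1}$.

The element $b$ of $K_0$ satisfies the condition of Lemma 2.1, so $V$ works. ∎

*Proof of Corollary 1.4.* Here $E$ is a field of order $2^{p-1}$. Its symmetric elements form the fixed field of the involution $X\mapsto X^{-1}$, which has order $2^{(p-1)/2}$.

Non-zero vectors $a,b\in E$ work together if and only if $a/b$ and $\mathsf e$ do. Since $p\ne7$, Theorem 1.3 shows that this requires $a/b$ to be symmetric. The converse follows from the Handshaking Lemma, as in [1, Proposition 3.5]. There are therefore $(2^{p-1}-1)(2^{(p-1)/2}-2)$ ordered independent pairs that work together, and each two-dimensional space has six ordered bases. ∎

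## 5. Proof of main result

Let $n=p$ be an odd prime. Every vector of weight 2 is then a unit, as is every shift of $\mathsf e$. It remains to understand working subspaces which contain no unit.

### 5.1. The matroid of a cyclic code

Suppose that $E=I\oplus J$, where $I$ and $J$ are non-zero ideals. The projection $\pi:R\to J$ along $I\oplus\langle\mathbf j\rangle$ is a ring homomorphism onto $J$. Put $\xi=\pi(X)$ and $N=\dim J$. For $K\subseteq\mathbb Z_p$, let
$$A(K)=\operatorname{span}\{\xi^k:k\in K\}.$$
We call $K$ *independent*, *dependent* or a *basis* according to the behaviour of the family $(\xi^k)_{k\in K}$. A *circuit* is a minimal dependent set.

If $b\in J$, then $(\xi^kb)_0=b_{-k}$. So the bilinear form $(a,b)\mapsto(ab)_0$ is non-degenerate on $J$.

**Lemma 5.1.**

1. *Every linear functional on $J$ vanishes at $\xi^k$ for at least three values of $k\in\mathbb Z_p$.*
2. *If $2\le|K|\le p-2$, then $\dim A(K)+\dim A(\mathbb Z_p\setminus K)\ge N+2$.*

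*Proof.* A functional has values $b_{-k}$ for some $b\in J$. The vector $b$ has an odd number of zero coordinates. If it had only one, it would be a unit, which is impossible as $J\ne E$. This proves the first part.

For the second part we use the method of atoms (compare [6]). Put
$$\lambda(K)=\dim A(K)+\dim A(\mathbb Z_p\setminus K)-N.$$
This function is submodular, and it is invariant under translation and complementation. Submodularity applied to $K$ and $\mathbb Z_p\setminus L$ gives
$$\lambda(K\setminus L)+\lambda(L\setminus K)\le\lambda(K)+\lambda(L).\tag{5.1}$$

Neither $I$ nor $J$ contains a vector of weight 1 or 2. Hence the $\xi^k$ are distinct and non-zero, and any $p-2$ of them span $J$. So $\lambda(K)=|K|$ when $|K|\le2$.

Suppose that $K$ is a smallest counterexample. Then $3\le|K|<p/2$. Every smaller non-empty set has $\lambda\ge1$, with equality only for singletons.

Let $a$ be a non-zero difference of two elements of $K$, and put $L=K+a$. The sets $K\setminus L$ and $L\setminus K$ are non-empty and smaller than $K$. By (5.1), they are singletons. Thus $K$ is an arithmetic progression with difference $a$. Now $2a$ is also a difference of elements of $K$, but $|K\setminus(K+2a)|=2$. This is a contradiction. ∎

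### 5.2. Working subspaces containing a non-unit

We use Rado's theorem in the following form.

**Theorem 5.2** (Rado [11]). *Let $(W_k)_{k\in Z}$ be a finite family of subspaces of a finite vector space. There are linearly independent vectors $w_k\in W_k$, one for each $k\in Z$, if and only if $\dim\sum_{k\in K}W_k\ge|K|$ for every $K\subseteq Z$.*

**Proposition 5.3.** *Suppose that $V$ works and $VR=E$. If $v\in V$ is non-zero and is not a unit, then $V\cap vR$ has codimension 1 in $V$.*

*Proof.* Put $I=vR$, let $J$ be the complementary ideal in $E$, and use the notation above. The space $W=\pi(V)\cong V/(V\cap I)$ generates $J$ as an ideal, so it is non-zero. Suppose for a contradiction that $\dim W\ge2$.

**Claim 1.** *If $Z\subseteq\mathbb Z_p$ is odd and $\sum_{k\in Z}\xi^{-k}=0$, then some $K\subseteq Z$ satisfies $\dim\sum_{k\in K}\xi^kW<|K|$.*

*Proof of Claim.* The vector $c=\mathbf j+\sum_{k\in Z}X^{-k}$ has even weight and $\pi(c)=0$, so $c\in I$. Choose $x$ with $vx=c$. Since $vJ=0$, we have
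$$(X^kv(x+y))_0=c_{-k}=1\qquad\text{for all }k\notin Z\text{ and }y\in J.$$
If the claim fails, Theorem 5.2 gives $w_k\in V$, for $k\in Z$, such that the vectors $\xi^k\pi(w_k)$ are independent. By non-degeneracy, we can choose $y\in J$ with $(X^kw_k(x+y))_0=1$ for all $k\in Z$. Then $x+y$ violates (2.1). ◊

Let $F$ be an algebraic closure of $\mathbb F_2$, and indicate extension of scalars by a subscript. We have $J_F\cong F^N$ as rings, and $W_F$ lies in no coordinate hyperplane. As $F$ is infinite, $W_F$ contains an invertible element $u$ of $J_F$. Choose $w\in W_F$ not proportional to $u$, and put $\beta=w/u$. Then $\beta$ is not a scalar.

Call $K\subseteq\mathbb Z_p$ *stable* if $\beta A(K)_F\subseteq A(K)_F$.

**Claim 2.** *There is an odd circuit, and every odd circuit is stable.*

*Proof of Claim.* For any $K$,
$$uA(K)_F\subseteq\sum_{k\in K}\xi^kW_F.\tag{5.2}$$
The left side has dimension $\dim A(K)$. So any set $K$ supplied by Claim 1 is dependent.

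Let $g$ be the minimal polynomial of $\xi$ over $\mathbb F_2$. It has degree $N$ and divides $1+X+\dots+X^{p-1}$, so its support $G\subseteq\{0,\dots,N\}$ is odd. It is the only non-zero binary polynomial of degree at most $N$ vanishing at $\xi$. Hence $G$ is an odd circuit, and every dependent subset of $\{0,\dots,N\}$ contains $G$.

By Claim 1, the set $-G$ is dependent, and so is its translate $N-G$. Therefore $N-G=G$, which gives $g(\xi^{-1})=0$. Thus every binary polynomial vanishing at $\xi$ also vanishes at $\xi^{-1}$.

It follows that Claim 1 applies to every odd circuit $Z$. The set $K$ it supplies is dependent, so $K=Z$. Since $\dim A(Z)=|Z|-1$, equality holds in (5.2). In particular $wA(Z)_F\subseteq uA(Z)_F$, so $Z$ is stable. ◊

Let $M$ be a non-empty stable set of minimum size. It is independent, as otherwise we could remove an element without changing its span. Also $|M|\geq2$, since each $\xi^k$ is invertible and $\beta$ is not a scalar.

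Given a basis $B\supseteq M$ and $k\notin B$, define $B_k\subseteq B$ by $\xi^k=\sum_{b\in B_k}\xi^b$. Say that $k$ is *even* if $|B_k|$ is even, and that $k$ is *splitting* if $B_k\cap M$ is neither empty nor equal to $M$.

**Claim 3.** *For every basis $B\supseteq M$, no element is both even and splitting.*

*Proof of Claim.* If $k$ is even, then $B_k\cup\{k\}$ is an odd circuit, so $B_k$ is stable. As $B_k$ and $M$ lie in a common basis, $A(B_k)\cap A(M)=A(B_k\cap M)$. Thus $B_k\cap M$ is stable, and the claim follows from the minimality of $M$. ◊

Fix a basis $B\supseteq M$, and let $\varphi$ be the linear functional on $J$ with $\varphi(\xi^b)=1$ for all $b\in B$. The even elements are exactly those $k$ with $\varphi(\xi^k)=0$. Form a bipartite graph on $\mathbb Z_p\setminus M$ by joining $k\notin B$ to each element of $B_k\setminus M$. The next claim uses the usual exchange along a shortest path from matroid theory (see [10]).

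**Claim 4.** *No path in this graph joins a splitting element to an even element.*

*Proof of Claim.* Otherwise, take a shortest such path $k_1,b_1,k_2,\dots,b_{r-1},k_r$. Among the $k_j$, only $k_1$ is splitting and only $k_r$ is even. Moreover, $b_i\in B_{k_j}$ exactly when $j\in\{i,i+1\}$.

This triangular pattern shows that replacing $b_1,\dots,b_{r-1}$ by $k_1,\dots,k_{r-1}$ gives a basis $B'\supseteq M$. We have $\varphi(\xi^b)=1$ for all $b\in B'$, so $k_r$ is even with respect to $B'$.

In the expansion of $\xi^{k_1}+\dots+\xi^{k_r}$ in $B$, all the terms $\xi^{b_i}$ cancel. The terms indexed by $M$ form a non-empty proper subset of $M$, because only $k_1$ is splitting. Solving for $\xi^{k_r}$, we see that $k_r$ is splitting with respect to $B'$. This contradicts Claim 3. ◊

Let $K$ consist of $M$ together with all components of the graph that contain a splitting element, and put $K'=\mathbb Z_p\setminus K$. Then $|K|\ge2$. By Claim 4, all even elements lie in $K'$, so $|K'|\ge3$ by Lemma 5.1(1).

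By construction, $A(K)=A(K\cap B)$. No element of $K'$ is splitting, so
$$A(K')\subseteq A(K'\cap B)+\Big\langle\sum_{m\in M}\xi^m\Big\rangle.$$
Hence $\dim A(K)+\dim A(K')\le N+1$, contradicting Lemma 5.1(2). ∎

*Proof of Theorem 1.2.* For $p\in\{3,7\}$, the bound follows from the counting inequality $p|U|\ge2^p$. For the other primes, suppose that $V$ works, $VR=E$ and $\dim V\ge3$. Since $f(p)=2$, Theorem 1.5 shows that $V$ contains no unit. By Proposition 5.3, $V\cap vR$ is a hyperplane of $V$ for every non-zero $v\in V$.

Choose a non-zero $v\in V$ with $vR$ minimal, and choose $w\in V\setminus vR$. Since $\dim V\geq3$, the hyperplanes $V\cap vR$ and $V\cap wR$ share a non-zero vector $v'$. By minimality, $vR=v'R\subseteq wR$. Thus $wR$ contains both the hyperplane $V\cap vR$ and the vector $w$ outside it. This gives $V\subseteq wR$, a contradiction.

For the equivalent formulation, note that the core is the direct sum of $\langle\mathbf j\rangle$ and its intersection with $E$. Finally, for $p\ge5$ the vectors $\mathsf e$ and $X+X^{-1}$ work together by the Handshaking Lemma. They are independent and generate $E$, so the bound is attained. ∎

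## 6. Conclusion

Theorem 1.2 shows that, for every odd prime $p$, a working subspace of dimension at least 3 lies in a cyclic code properly contained in $E$. We do not bound the dimension of working subspaces inside these smaller codes. In particular, it remains open whether $h_2(p)$ is bounded in terms of $(p-1)/\mathrm{ord}_p(2)$, as asked in [1]. When $\mathrm{ord}_p(2)=(p-1)/2$, the only non-zero proper ideals of $E$ are the two even weight quadratic residue codes. The first case of that question therefore reduces to the following.

**Problem 6.1.** *Is the dimension of a working subspace of a binary quadratic residue code bounded by an absolute constant?*

By the remark at the end of Section 3, for any odd $n$ a vector that works together with $\mathsf e$ can be asymmetric only at positions whose additive order is divisible by 7. A complete description of these vectors might also settle our second question.

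**Problem 6.2.** *Does Theorem 1.5 hold when $7\mid n$?*
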